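\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\En}{\mathcal E}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Expansion for non-linear skew products]{Expansion modulo $q$ for Non-linear Skew Products over $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite sets of birational maps $(x,u)\mapsto(\gamma x,R(x)u)$, with $\gamma\in\SL_2(\Z)$ and $R$ a rational function with values in a unipotent group, give expander graphs modulo $q$. The modulus is arbitrary apart from finitely many excluded prime factors, and the maps may generate a group of unbounded degree.
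\end{abstract}
\maketitle

\section{Introduction}

Permutations $\sigma_1,\dots,\sigma_k$ of a finite set $X$ define a graph, in which $v$ is joined to the points $\sigma_i^{\pm1}v$. To measure its expansion we put, for unitary operators $T_1,\dots,T_k$ on a finite dimensional Hilbert space,
$$\En(F)=\frac1{4k}\sum_{i=1}^k\|T_iF-F\|^2,\qquad \gap=\min_{\|F\|=1}\En(F).$$
A family of such graphs is an \emph{expander family} if the gap of the operators $F\mapsto F\circ\sigma_i$, on the space $\ell^2_0(X)$ of functions of mean zero, is bounded away from $0$.

The work of Bourgain, Gamburd and Sarnak on the affine sieve \cite{BGS10} and on Markoff triples \cite{BGS16} leads to the following question.

\begin{problem}[non-linear super-approximation]\label{prob}
Given finitely many birational transformations of a variety over $\Q$, decide whether their reductions modulo $q$ form an expander family.
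\end{problem}

We solve this problem for unipotent skew products over the projective line. Let $U$ be a unipotent algebraic group over $\Q$; the additive group $\mathbb G_a$ is already a new case. Consider maps of $\PP^1\times U$ of the form
$$\sigma_i(x,u)=(\gamma_ix,\ R_i(x)u),\qquad \gamma_i\in\SL_2(\Z),\quad R_i\in U(\Q(x)),\quad 1\le i\le k.$$
Take coordinates on $U$ from its Lie algebra, and write the coordinates of $R_i$ as quotients of integral binary forms with a common denominator $B_i$. For $p$ large and $x\in\PP^1(\Z/p^\nu\Z)$, the value $R_i(x)\in U(\Z/p^\nu\Z)$ is defined when $p\nmid B_i(x)$. On the boundedly many classes modulo $p$ where $p\mid B_i(x)$, we set $R_i(x)=1$. By the Chinese remainder theorem, each $\sigma_i$ then permutes
$$X_q=\PP^1(\Z/q\Z)\times U(\Z/q\Z)$$
for every $q$ without small prime factors.

\begin{theorem}\label{main}
There is an integer $q_0$ such that the graphs $X_q$ with $(q,q_0)=1$ form an expander family if and only if the following two conditions hold.
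\begin{enumerate}
\item The group generated by $\gamma_1,\dots,\gamma_k$ is not virtually solvable.
\item There are no nonzero homomorphism $\ell:U\to\mathbb G_a$ over $\Q$ and no $\varphi\in\Q(x)$ such that $\ell(R_i(x))-\varphi(\gamma_ix)+\varphi(x)$ is constant for every $i$.
\end{enumerate}
\end{theorem}

Condition (2) says that the $\sigma_i$ do not act by translations on any function $\ell(u)-\varphi(x)$. It plays the part that perfectness plays for linear groups. Under (1) and (2), the graphs $X_q$ are in particular connected, with diameter $O(\log q)$.

For linear actions there is an extensive theory. Bourgain and Gamburd \cite{BG08a} treated Zariski dense subgroups of $\SL_2(\Z)$ modulo primes. Square free moduli were reached in \cite{BGS10}, and all moduli by Bourgain and Varj\'u \cite{BV12}. Salehi Golsefidy and Varj\'u \cite{SGV12} proved that a linear group expands modulo square free integers exactly when the identity component of its Zariski closure is perfect. The result closest to ours is that of Lindenstrauss and Varj\'u \cite{LV16}, who deduce a gap in $\F_p^d\rtimes\SL_d(\F_p)$ from a gap for the linear part. In all these works the maps lie in an algebraic group. For non-linear actions, the examples known to us rest on property (T) and the methods used to prove it, as for automorphism groups of free groups \cite{KNO19} and for the tame polynomial automorphisms of Caprace and Kassabov \cite{CK22}. Theorem \ref{main} needs neither an ambient algebraic group nor any relation among the generators.

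In \S\ref{twist} we prove a spectral gap for walks on $\SL_2(\Z/q\Z)$ twisted by characters of rational functions (Theorem \ref{twisted}). We use the trace method of Sarnak and Xue \cite{SX91}. At small conductors we have no lower bound for multiplicities, and the saving comes instead from Weil's bound, applied to the sum of the rational functions along a closed word. In \S\ref{count} we show that this sum is rarely constant (Theorem \ref{poles}). In \S\ref{end} we deduce Theorem \ref{main}.

\begin{remark}
The theorem applies to
$$\sigma_1(x,y)=(x+3,\ y),\qquad \sigma_2(x,y)=\Big(\frac{x}{3x+1},\ y+\frac1{x^2+1}\Big).$$
Indeed, $\gamma_1,\gamma_2$ generate a free group of rank two. If $\varphi(x+3)-\varphi(x)$ is constant then $\varphi$ is linear, so $\varphi\circ\gamma_2-\varphi$ has no pole at $\pm\sqrt{-1}$; this gives (2). The second coordinate of $\sigma_2^n$ has $2n$ poles in $x$, so the degrees are unbounded and no change of coordinates puts these maps in an algebraic group. If all prime factors of $q$ are $3$ modulo $4$, the convention at the poles is never used.
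\end{remark}

\begin{remark}
We do not settle Problem \ref{prob} in general. The proof needs an expanding linear quotient and degrees that grow slowly with the word length, so it says nothing about the Markoff graphs.
\end{remark}

\section{Twisted expansion in $\SL_2(\Z/q\Z)$}\label{twist}

In this section and the next we assume (1) and (2). All constants depend only on $\sigma_1,\dots,\sigma_k$. We take $q_0$ divisible by all primes up to a sufficiently large constant, and all moduli are coprime to $q_0$. Write $G_q=\SL_2(\Z/q\Z)$ and $e(\theta)=e^{2\pi i\theta}$, and let $\Gamma(q)$ be the principal congruence subgroup of level $q$. By (1), the $\gamma_i$ generate a Zariski dense subgroup, so the following theorem applies.

\begin{theorem}[{Bourgain--Varj\'u \cite[Theorem 1]{BV12}}]\label{BV}
If $\gamma_1,\dots,\gamma_k\in\SL_2(\Z)$ generate a Zariski dense subgroup, there are $q_0$ and $\delta\in(0,\frac12]$ such that the left translations by the $\gamma_i$ have gap at least $\delta$ on $\ell^2_0(G_q)$ whenever $(q,q_0)=1$.
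\end{theorem}

A \emph{twist} is a tuple $H=(H_1,\dots,H_k)$ of functions of modulus one on $G_q$. We write $\gap(H)$ for the gap, on the whole of $\ell^2(G_q)$, of the operators
$$T_iF(g)=H_i(g)F(\gamma_ig).$$
Let $\ell_1,\dots,\ell_d$ be a basis of $\operatorname{Hom}(U,\mathbb G_a)$. Put $\rho_i=(\ell_j\circ R_i)_j\in\Q(x)^d$, and let $D\geq1$ bound the degrees of the $B_i$. We evaluate $\rho_i$ modulo $q$ with the convention of \S1, so its $p$-component is $0$ where $p\mid B_i(x)$.

\begin{theorem}[twisted expansion]\label{twisted}
There is $\epsilon>0$ such that for every $q$ and every nonzero $t\in(\Z/q\Z)^d$, the twist $H_i(g)=e(t\cdot\rho_i(g\infty)/q)$ satisfies $\gap(H)\ge\epsilon$.
\end{theorem}

We will reduce this to twists that involve a single prime. For $f\in\F_p(x)$ define two rational functions of $g=\mat{a&b\\c&d}\in\SL_2$ by
$$\Delta_1f(g)=f(g\cdot1)-f(g\infty),\qquad
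\Delta_2f(g)=\frac{\partial}{\partial z}f\Big(\frac{a+zb}{c+zd}\Big)\Big|_{z=0}=-\frac{f'(a/c)}{c^2}.$$
Both operators are linear and satisfy $\Delta(f\circ\gamma)(g)=\Delta f(\gamma g)$. For $p\mid q$, a twist on $G_q$ has \emph{level $p$} if it depends only on $g$ modulo $p$, and there are $\Delta\in\{\Delta_1,\Delta_2\}$ and a nonzero $t\in\F_p^d$ such that
$$H_i(g)=e\big(\Delta(t\cdot\rho_i)(g)/p\big)$$
whenever neither $g\infty$ nor $g\cdot 1$ is a zero of $B_i$ modulo $p$.

\begin{proposition}\label{level}
There is $\epsilon_1>0$ such that, for all $q$ and all $p\mid q$, every twist of level $p$ on $G_q$ has gap at least $\epsilon_1$.
\end{proposition}

We first set up the trace. Let $\xi_1,\dots,\xi_k$ generate a free group, which acts through $\xi_i\mapsto\gamma_i$. Let $s_1,s_2,\dots$ be independent random \emph{letters}, equal to $1$ with probability $\frac12$ and to each $\xi_i^{\pm1}$ with probability $\frac1{4k}$. Put $w_j=s_j\cdots s_1$ and $\lambda=1-\delta$. Theorem \ref{BV} gives
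\begin{equation}\label{mix}
\Big|\Pr(w_n\equiv g\bmod Q)-\frac1{|G_Q|}\Big|\le\lambda^n\qquad(g\in G_Q).
\end{equation}
Given a nonzero $t\in\F_p^d$, define $f_w\in\F_p(x)$, for $w$ in the free group, by
$$f_{\xi_i}=t\cdot\rho_i,\qquad f_{vw}=f_v\circ w+f_w.$$
Then
\begin{equation}\label{sum}
f_{w_n}=\sum_{j=0}^{n-1}f_{s_{j+1}}\circ w_j.
\end{equation}
Thus $f_{w_n}$ has degree at most $nD$, and its poles have order at most $D$. The following estimate is proved in \S\ref{count}.

\begin{theorem}[closed words have poles]\label{poles}
There is $\kappa\in(0,\frac12]$ with the following property. Let $p\mid Q$ and $Q<p^4$, and let $t\in\F_p^d$ be nonzero. Then there is $n\ll\log p$ such that $\lambda^n\le1/(2|G_Q|)$ and
$$\Pr\big(f_{w_n}\text{ is constant}\ \big|\ w_n\equiv1\bmod Q\big)\le p^{-\kappa}.$$
\end{theorem}

Now let $H$ have level $p$, and put
$$A=\frac12+\frac1{4k}\sum_i(T_i+T_i^{-1}).$$
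This operator is positive semidefinite, and its largest eigenvalue is $\Lambda=1-\gap(H)$. It preserves the subspace $\ell^2(G_Q)$ whenever $p\mid Q\mid q$. Let $Q$ be the least such integer for which $\Lambda$ is an eigenvalue on $\ell^2(G_Q)$. We call $Q$ the conductor, and from now on we regard $A$ as an operator on $\ell^2(G_Q)$.

To the letters $1$, $\xi_i$ and $\xi_i^{-1}$ attach the functions $h_s(g)=1$, $H_i(g)$ and $\overline{H_i(\gamma_i^{-1}g)}$ respectively, and put $h^{(n)}(g)=\prod_{j<n}h_{s_{j+1}}(w_jg)$. Then $A^nF(g)$ is the expectation of $h^{(n)}(g)F(w_ng)$. A left translation has a fixed point only if it is trivial, so
\begin{equation}\label{trace}
\tr A^n=|G_Q|\Pr(w_n\equiv1\bmod Q)\ \mathbb E\Big[\frac1{|G_p|}\sum_{g\in G_p}h^{(n)}(g)\ \Big|\ w_n\equiv1\bmod Q\Big].
\end{equation}
By \eqref{mix}, the factor in front of the expectation is at most $\frac32$ once $\lambda^n\le1/(2|G_Q|)$.

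\subsection{Large Conductor Case}
Suppose that $Q\ge p^4$. Here we play the trace against a dimension bound in the usual way; compare \cite[Lemma 7.1]{BG08b} and \cite[\S3]{Zh26}.

Write $p^b\,\|\,Q$. The operator $A$ commutes with right translations by
$$K=\Gamma(p)/\Gamma(Q)=\Gamma(p)/\Gamma(p^b)\times\prod_{l^c\|Q,\ l\ne p}G_{l^c}.$$
Let $\pi=\bigotimes_l\pi_l$ be an irreducible $K$-subspace of the $\Lambda$-eigenspace. By the minimality of $Q$, each $\pi_l$ with $l\neq p$ is nontrivial on $\Gamma(l^{c-1})/\Gamma(l^c)$. If $b\ge2$, then $\pi_p$ is likewise nontrivial on $\Gamma(p^{b-1})/\Gamma(p^b)$.

Let $J=\mat{1&1\\0&1}$. The group $\Gamma(l^{c-1})/\Gamma(l^c)$ is generated by the conjugates of $J^{l^{c-1}}$. So for $l\ne p$, the operator $\pi_l(J)$ has an eigenvalue $\zeta$ of order $l^c$. Conjugation by diagonal matrices shows that $\zeta^{a^2}$ is an eigenvalue for every unit $a$. Hence
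$$\dim\pi_l\ge \tfrac12l^{c-1}(l-1)\ge l^{c/2}.$$
If $b\ge2$, then in the same way some $\SL_2(\Z)$-conjugate of $J^p$ has an eigenvalue of order $p^{b-1}$ in $\pi_p$. We may conjugate it by the corresponding conjugates of the diagonal matrices with $a\equiv1\bmod p$, which lie in $K$. This gives $\dim\pi_p\ge p^{b-2}$. Altogether
$$\dim\pi\ge\sqrt Q/p\ge Q^{1/4}.$$

Choose $n\ll\log Q$ with $\lambda^n\le1/(2Q^3)$. Bounding the expectation in \eqref{trace} by $1$, we get $Q^{1/4}\Lambda^n\le\frac32$. Hence $\Lambda\le Q^{-1/(8n)}$, which is bounded away from $1$.

\subsection{Small Conductor Case}
Suppose that $Q<p^4$, and take $n$ from Theorem \ref{poles}. Write $f=f_{w_n}$. By \eqref{sum} and the properties of $\Delta$, we have $h^{(n)}(g)=e(\Delta f(g)/p)$ outside a proportion $O(n/p)$ of all $g\in G_p$. We claim that if $f$ is not constant, then
\begin{equation}\label{weil}
\frac1{|G_p|}\sum_{g\in G_p}h^{(n)}(g)\ll\frac{n^2}{\sqrt p}.
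\end{equation}
Note that $\deg f\le nD<p$. Weil's bound (see \cite{MM91}) states that a non-constant $f\in\F_p(x)$ of degree less than $p$ satisfies
$$\Big|\sum_{x\in\PP^1(\F_p),\ f(x)\ne\infty}e(f(x)/p)\Big|\le2\deg(f)\sqrt p.$$
Suppose $\Delta=\Delta_1$. The pair $(g\infty,g\cdot1)$ is uniformly distributed over the pairs of distinct points of $\PP^1(\F_p)$, so the average in \eqref{weil} is $O(n^2/p)$.

Suppose $\Delta=\Delta_2$. We may discard the matrices with $c=0$, and then $(a/c,c)$ is uniformly distributed over $\F_p\times\F_p^\times$. The derivative $f'$ is nonzero and has $O(n)$ zeros and poles. For every other value of $a/c$, the sum over $c$ is a quadratic Gauss sum with one term removed, so it has modulus at most $\sqrt p+1$. This proves \eqref{weil}.

Inserting \eqref{weil} and Theorem \ref{poles} into \eqref{trace}, we obtain
$$\Lambda^n\le\tr A^n\le\tfrac32\big(p^{-\kappa}+O(n^2p^{-1/2})\big)\le p^{-\kappa/2}.$$
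Since $n\ll\log p$, the eigenvalue $\Lambda$ is again bounded away from $1$. This proves Proposition \ref{level}.

\subsection{General Case}
We now prove Theorem \ref{twisted}, by a differencing argument in the manner of Weyl and van der Corput. Norms are taken with respect to the uniform probability measure on $G_q$. Let $\eta=\gap(H)$, and let $F$ be a unit vector with $\En(F)=\eta$.

We first replace $F$ by a function of modulus one. Pointwise,
$$\big||F(\gamma_ig)|-|F(g)|\big|\le|T_iF(g)-F(g)|.$$
So Theorem \ref{BV} shows that the mean $M$ of $|F|$ satisfies $1-M^2\le\eta/\delta$. Let $F_1=F/|F|$, with $F_1=1$ where $F=0$. Then $\|F_1-F\|^2=2-2M\le2\eta/\delta$. As $\En^{1/2}$ is a seminorm bounded by the norm,
$$\En(F_1)\le\big(1+\sqrt{2/\delta}\big)^2\eta\le6\eta/\delta.$$

For $\tau\in G_q$ put
$$H_i'(g)=H_i(g\tau)\overline{H_i(g)},\qquad F_2(g)=F_1(g\tau)\overline{F_1(g)}.$$
The operators of the twist $H'$ satisfy $T_i'F_2(g)=T_iF_1(g\tau)\overline{T_iF_1(g)}$. Therefore $\|T_i'F_2-F_2\|\le2\|T_iF_1-F_1\|$, and
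\begin{equation}\label{diff}
\gap(H')\le24\eta/\delta.
\end{equation}

It remains to choose $\tau$ so that $H'$ has prime level. By the Chinese remainder theorem, $H_i$ is a product of factors indexed by the primes dividing $q$. Since $t\ne0$, there is a prime $p$ whose factor is $e(t'\cdot\rho_i(g\infty)/p^\nu)$, where $\nu\ge1$ and $t'\not\equiv0\bmod p$. Let $\tau$ have $p$-component $\mat{1&0\\p^{\nu-1}&1}$ and all other components trivial. The factors at the other primes then cancel in $H_i'$.

If $\nu=1$, then $\tau\infty\equiv1\bmod p$, and $H'$ has level $p$ with $\Delta=\Delta_1$. If $\nu\ge2$, then $g\tau\infty\equiv g\infty\bmod p$. Thus $H_i'(g)=1$ when $p\mid B_i(g\infty)$. Otherwise Taylor's formula modulo $p^\nu$ gives $H_i'(g)=e(\Delta_2(t'\cdot\rho_i)(g)/p)$, because $2(\nu-1)\ge\nu$. So $H'$ has level $p$ in both cases. Proposition \ref{level} and \eqref{diff} give $\eta\ge\delta\epsilon_1/24$. \qed

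\section{Counting closed words without poles}\label{count}

We now prove Theorem \ref{poles}. The poles of $f_{w_n}$ behave like the lamps of a lamplighter walk \cite{KV83}: a pole, once created, survives unless the walk comes back to cancel it. We find a short word that creates a pole, and then show that a random closed word contains an occurrence of it whose pole survives.

Let $Z=\PP^1(\overline\F_p)$, and let $\Sigma\subset Z$ be the set of poles of the functions $f_s$, as $s$ runs over the letters. Then $|\Sigma|\le L:=2kD$. Every orbit $Y$ of $G_p$ on $Z$ contains a coset of $\F_p$, so $|Y|\geq p$. Since $\ell^2_0(Y)$ embeds in $\ell^2_0(G_p)$, Theorem \ref{BV} gives
\begin{equation}\label{point}
\Pr(w_jy=z)\le\lambda^j+1/p\qquad(y,z\in Z).
\end{equation}
Put $m=\lfloor\log p/\log(1/\lambda)\rfloor$. The right side of \eqref{point} is at most $2\lambda^j$ for $j\le m$, and at most $2/p$ for $j>m$.

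\begin{lemma}\label{modp}
Fix $C>0$. If $p$ is large enough, there are no nonzero $t\in\F_p^d$ and no $\varphi\in\overline\F_p(x)$ of degree at most $C$ such that $t\cdot\rho_i-\varphi\circ\gamma_i+\varphi$ is constant for every $i$.
\end{lemma}

\begin{proof}
After clearing denominators, the existence of such $t$ and $\varphi$ over an algebraically closed field is a first order sentence with integer coefficients. If it held in $\overline\F_p$ for infinitely many $p$, it would hold in $\overline\Q$. The relations are linear in $t$, $\varphi$ and the constants, and $\overline\Q(x)=\overline\Q\otimes\Q(x)$. Applying a $\Q$-linear map $\overline\Q\to\Q$ that does not kill $t$ would give a solution over $\Q$. This contradicts (2).
\end{proof}

Call $z\in Z$ \emph{remote} if $\sum_{j=0}^m\Pr(w_jz\in\Sigma)\le\frac12$. A walk started at a remote point avoids $\Sigma$ at all times $0,\dots,m$ with probability at least $\frac12$.

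\begin{lemma}\label{create}
There are a word $v$ of length $r$, with $1\le r\ll1$, and a pole $y$ of $f_v$, such that both $y$ and $y'=vy$ are remote.
\end{lemma}

\begin{proof}
For $z'\in\Sigma$, the symmetry of the walk and \eqref{point} give
$$\sum_z\Pr(w_jz=z')^2=\Pr(w_{2j}z'=z')\le\lambda^{2j}+1/p.$$
So the function $z\mapsto\sum_{j\le m}\Pr(w_jz\in\Sigma)$ has $\ell^2$ norm at most
$$L\sum_{j\le m}(\lambda^j+p^{-1/2})\le2L/\delta.$$
Hence at most $\beta:=16L^2/\delta^2$ points are not remote. Every orbit has more than $\beta$ points. So for each $z$ there is a word $v_z$ of length at most $\beta$ such that $v_zz$ is remote. We take $v_z=1$ if $z$ is itself remote.

By partial fractions, there is $\varphi\in\overline\F_p(x)$ such that $\varphi+f_{v_z}$ is regular at $z$ for every $z\in Z$. It has at most $\beta$ poles, each of order at most $D$, so its degree is at most $\beta D$. By Lemma \ref{modp}, there is a generator $s=\xi_i$ for which $f_s-\varphi\circ s+\varphi$ is not constant. Let $z$ be a pole of this function, and put
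$$v=v_{sz}\,s\,v_z^{-1},\qquad y=v_zz.$$
Then $y$ and $vy=v_{sz}sz$ are remote. From $vv_z=v_{sz}s$ we get
$$f_v\circ v_z=(f_s-\varphi\circ s+\varphi)+(\varphi+f_{v_{sz}})\circ s-(\varphi+f_{v_z}).$$
The last two terms are regular at $z$, so $f_v$ has a pole at $y$. The length of $v$ is at most $2\beta+1$.
\end{proof}

Fix $v,r,y,y'$ as in the lemma. Call $h$ an \emph{occurrence} if the string $s_{h+r}\cdots s_{h+1}$ is $v$. Its \emph{path} is the sequence $z_j=w_jw_h^{-1}y$, for which $z_h=y$ and $z_{h+r}=y'$. For $N\le h$, the occurrence is \emph{$N$-clean} if
$$z_j\notin\Sigma\quad\text{for all } j\in[h-N,h]\cup[h+r,h+r+N].$$
Call an interval of integers $[a,b]$ a \emph{return}, of length $b-a$, if $s_b\cdots s_{a+1}$ sends some point of $\Sigma\cup\{y'\}$ into $\Sigma\cup\{y\}$. If the path of an occurrence $h$ meets $\Sigma$ at a time $j<h$, then $[j,h]$ is a return. If it does so at a time $j>h+r$, then $[h+r,j]$ is a return. With $C_0=2(L+1)^2$, \eqref{point} gives
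\begin{equation}\label{return}
\Pr([a,b]\text{ is a return})\le
\begin{cases}C_0\lambda^{b-a}&\text{if }b-a\le m,\\ C_0/p&\text{if }b-a>m.\end{cases}
\end{equation}

\begin{lemma}\label{clean}
There is $c>0$ such that, with probability $1-O(e^{-cm})$, the interval $(m,2m]$ contains an $m$-clean occurrence.
\end{lemma}

\begin{proof}
Let $N$ be a constant, to be chosen below; we may assume that $N,r<m$. The letters before, within and after a block of length $r$ are independent, the walk is symmetric, and $y,y'$ are remote. So each $h\in(m,2m]$ is an $N$-clean occurrence with probability at least
$$\theta:=\tfrac14(4k)^{-2\beta-1},$$
which does not depend on $N$. These events are independent as $h$ runs over a residue class modulo $2N+r$. By Hoeffding's inequality in each class, there are at least $\theta m/2$ such occurrences, except with probability $O_N(e^{-c_Nm})$ for some $c_N>0$.

Suppose that there are this many, and that none of them is $m$-clean. Let $W$ be the union of the returns contained in $[0,4m)$ whose lengths lie in $(N,m]$. For each of our occurrences, $h$ or $h+r$ lies in $W$, so $|W|\ge\theta m/4$. By Vitali's covering lemma, there is a disjoint family of such returns with at least $|W|/3$ points, and hence with total length at least $\theta m/24$.

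Disjoint intervals involve disjoint sets of letters. So by \eqref{return} and a union bound over the families, the probability that such a family exists is at most
$$\lambda^{\theta m/48}\prod_{\substack{0\le a<4m\\ b-a>N}}\big(1+C_0\lambda^{(b-a)/2}\big)
\le\lambda^{\theta m/48}\exp\Big(\frac{4mC_0\lambda^{N/2}}{1-\sqrt\lambda}\Big).$$
For a large enough constant $N$ this is at most $\lambda^{\theta m/96}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Put $n_0=13(m+1)$ and $n=3n_0$, and let $\mathcal C$ be the event $w_n\equiv1\bmod Q$. Since $|G_Q|<p^{12}$, we have $\lambda^{n_0}\le1/(2|G_Q|)$. Suppose we fix all the letters $s_1,\dots,s_n$ outside a block of $n_0$ consecutive ones. By \eqref{mix}, the probability of $\mathcal C$ then lies between $1/(2|G_Q|)$ and $3/(2|G_Q|)$. Consequently
\begin{equation}\label{cond}
\Pr(\mathcal A\mid\mathcal C)\le3\Pr(\mathcal A)
\end{equation}
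for every event $\mathcal A$ that depends only on the letters outside such a block. In particular, Lemma \ref{clean} remains true after conditioning on $\mathcal C$, as it involves only the first $4m$ letters.

Let $h\in(m,2m]$ be an $m$-clean occurrence, with path $z_j$. In \eqref{sum}, the terms with $h\le j<h+r$ add up to $f_v\circ w_h$, which has a pole at $z_0$. Any other term is regular at $z_0$ unless $z_j\in\Sigma$. So if $f_{w_n}$ is constant, there is a return $[j,h]$ or $[h+r,j]$ in $[0,n]$ of length greater than $m$. Its length is less than $n-m$, because $m<h\le2m$.

Fix an interval $[a,b]\subset[0,n]$ with $m<b-a<n-m$. We claim that
$$\Pr([a,b]\text{ is a return}\mid\mathcal C)\le3C_0/p.$$
If $b-a\le n-2n_0$, there is a block of $n_0$ letters before or after the interval, and the claim follows from \eqref{return} and \eqref{cond}. Otherwise $b-a>n_0$. On $\mathcal C$ we have
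$$(s_b\cdots s_{a+1})^{-1}\equiv(s_a\cdots s_1)(s_n\cdots s_{b+1})\bmod p,$$
so the product on the right must send a point of $\Sigma\cup\{y\}$ into $\Sigma\cup\{y'\}$. It consists of more than $m$ independent letters, all outside $(a,b]$. The claim now follows from \eqref{point} and \eqref{cond}.

Summing over the intervals, we conclude that
$$\Pr(f_{w_n}\text{ is constant}\mid\mathcal C)\ll e^{-cm}+n^2/p.$$
As $m$ and $n$ are comparable to $\log p$, this is at most $p^{-\kappa}$ for a suitable $\kappa>0$.
\end{proof}

\section{From characters to unipotent groups}\label{end}

We now prove Theorem \ref{main}. Assume first that (1) and (2) hold. For a unitary representation $(\pi,V)$ of $U_q=U(\Z/q\Z)$, let $\gap(\pi)$ be the gap of the operators
$$T_i^\pi F(x)=\pi(R_i(x))^{-1}F(\gamma_ix)$$
on functions $F:\PP^1(\Z/q\Z)\to V$. The left regular representation gives the operators $F\mapsto F\circ\sigma_i$ on $\ell^2(X_q)$. Its trivial constituent contributes the constants and the space $\ell^2_0(\PP^1(\Z/q\Z))$, on which the gap is at least $\delta$. So it suffices to bound $\gap(\pi)$ from below when $\pi$ is irreducible and nontrivial.

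Let $U_q=U^{(1)}\supset U^{(2)}\supset\cdots$ be the lower central series, whose length is bounded in terms of $U$. We show by induction on $j$ that
$$\gap(\pi)\ge4^{1-j}\epsilon$$
for every nontrivial irreducible $\pi$ that is trivial on $U^{(j+1)}$.

The prime factors of $q$ are large, so the Lazard correspondence \cite[Chapter 10]{Kh98} identifies $U^{(2)}$ with the derived Lie ring, which is the common kernel of $\ell_1,\dots,\ell_d$. Hence every nontrivial character of $U_q$ has the form $u\mapsto e(-\sum_jt_j\ell_j(u)/q)$ with $t\ne0$. Pulling back along $g\mapsto g\infty$ embeds the corresponding operators into those of Theorem \ref{twisted}. This settles all one dimensional $\pi$, and in particular the case $j=1$.

Let $j\geq2$ and $\dim V\ge2$. We use the standard passage from $\pi$ to $\pi\otimes\overline\pi$. By Schur's lemma $U^{(j)}$ acts on $V$ by scalars. So the conjugation representation $\pi'$ on the traceless endomorphisms of $V$ is trivial on $U^{(j)}$, and it has no nonzero invariant vector. By induction, $\gap(\pi')\ge4^{2-j}\epsilon$.

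For $a\in V$ let $\Phi(a)$ be the traceless part of $aa^*/|a|$, with $\Phi(0)=0$. This map is equivariant. In the Hilbert--Schmidt norm,
$$|\Phi(a)|^2=\Big(1-\frac1{\dim V}\Big)|a|^2\ge\frac12|a|^2.$$
Writing $|\langle a,b\rangle|=\omega|a||b|$ with $0\le\omega\le1$, we also have
$$|\Phi(a)-\Phi(b)|^2\le(|a|-|b|)^2+2|a||b|(1-\omega^2)\le2|a-b|^2.$$
Thus $\|\Phi\circ F\|^2\ge\frac12\|F\|^2$ and $\En(\Phi\circ F)\le2\En(F)$. It follows that $\gap(\pi)\ge\frac14\gap(\pi')$. This completes the induction, and the graphs $X_q$ form an expander family.

Conversely, we show that if (1) or (2) fails, the gap of $X_p$ tends to $0$ as $p\to\infty$ through the primes.

If (1) fails, the group generated by the $\gamma_i$ is amenable. Given $\eta>0$, choose a finite subset $S$ of it with $|\gamma_iS\,\triangle\,S|\le\eta|S|$ for all $i$. Let $\mu$ be the law of $g\infty\in\PP^1(\F_p)$ for $g$ uniform in $S$. For the counting measure, $F=\sqrt\mu$ is a unit vector with $\|F\circ\gamma_i-F\|^2\le\eta$. Its support has at most $|S|$ points, so its projection to the constants tends to $0$. Viewing $F$ as a function on $X_p$, we see that the gap is at most $\eta$ for large $p$.

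If (2) fails, write $\ell\circ R_i-\varphi\circ\gamma_i+\varphi=c_i\in\Q$. By Dirichlet's box principle there is $t\in\F_p^\times$ with $|e(tc_i/p)-1|\ll p^{-1/k}$ for all $i$, where $c_i$ is read modulo $p$. Put
$$F(x,u)=e\big(t(\ell(u)-\varphi(x))/p\big),$$
giving $\varphi$ the value $0$ at its poles. This function has modulus one and mean zero. It satisfies $F\circ\sigma_i=e(tc_i/p)F$ outside boundedly many values of $x$. Hence $\En(F)/\|F\|^2\to0$, and Theorem \ref{main} is proved. \qed

\end{document}
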